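# A short proof of the log log k bounds for clock auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Gkatzelis, Gravin and Schoepflin showed that clock auctions achieve an $O(\log\log k)$ welfare approximation for every downward-closed constraint with $k$ maximal sets, in three information models. We derive all three results from two elementary inequalities, with small explicit constants. The idea is to truncate all values at one common level, so that a single exponential-moment bound replaces every concentration argument. One further lemma gives the optimal ratio $O(\log\log k/\log\log\log k)$, both for prior-free auctions and for deterministic single-price auctions.

## 1. Introduction

### Setting

There are $n$ bidders with values $v_i\ge 0$ and a downward-closed family of feasible sets. Its maximal sets form a family $\mathcal S$ with $|\mathcal S|\le k$. We take $k\ge3$ and write
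$$\lambda=\ln\ln k>0 .$$
Bidders who lie in no feasible set are discarded, so every singleton is feasible.

A *clock auction* offers each bidder a nondecreasing sequence of prices. She stays active while her price is at most her value, and otherwise exits for good. In the end the auction serves a feasible set of active bidders at their current prices and rejects the others. A *single-price* auction makes one offer to each bidder, fixed in advance, and then serves a feasible set of those who accepted.

The *welfare* is the total value served. Let $\mathrm{OPT}$ be the largest value of a feasible set, taken in expectation when the values are random. An auction has *ratio* $\alpha$ if its expected welfare is at least $\mathrm{OPT}/\alpha$.

The prior-free auctions of [3, 5] raise prices in steps of an arbitrarily small $\varepsilon$. They *sample* a bidder by raising her price until she exits, which reveals her value. In the prior-free results we therefore take the values to be multiples of $\varepsilon$. (For other values, round all offers up to this grid. The bounds then hold for the rounded-down values, whose optimum is within $n\varepsilon$ of $\mathrm{OPT}$.) The Bayesian results need no such convention.

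### The theorem

The following is the main result of Feldman, Gkatzelis, Gravin and Schoepflin [5] (Theorems 1, 4 and 6 of the arXiv version), here with explicit constants.

**Theorem 1.**

- **(a)** If the values are independent with known distributions, some deterministic single-price auction has ratio $2\lambda+11$. It offers all bidders the same price.
- **(b)** If the values are independent and only the means $\mathbb E v_i$ and $\mathrm{OPT}$ are known, a deterministic clock auction with one common ascending price has ratio $4\lambda+24$.
- **(c)** With no prior information, the randomized hedging auction of [3] has ratio $8\lambda+64$ on every value profile.

### Previous work

Dütting, Gkatzelis and Roughgarden [4] showed that deterministic prior-free clock auctions have unbounded ratio even with two maximal sets. Christodoulou, Gkatzelis and Schoepflin [3] introduced the hedging auction and proved the ratio $O(\sqrt{\log k})$.

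The proof of Theorem 1 in [5] gives each maximal set its own quantile threshold. It proves a Chernoff bound that holds simultaneously at all lower thresholds, and splits the optimum into four core and tail terms. Part (b) also uses a concentration theorem for XOS functions, a three-case analysis and a coupling. Part (c) needs a second multiscale Chernoff lemma.

The best known ratio is due to Afshinmehr, Ascher, Ashuri, Gkatzelis, Mahmoudkhan, Rubinstein and Schoepflin [1]. They give a randomized prior-free auction with ratio $O(\log\log d/\log\log\log d)$, where $d\le k$ is the largest number of maximal sets sharing a bidder. They also prove that every clock auction has worst-case ratio $\Omega(\log\log k/\log\log\log k)$, even for known i.i.d. values. Their upper bound combines four auctions, one of which is built on a separate theorem for disjoint maximal sets. The same is true of the easier $O(\log\log d)$ version that they outline.

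### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. We truncate all values at one level $a$, common to all sets. The truncated values are handled at price zero, with an additive loss of $O(a\ln k)$. So $a$ need only be a factor of about $\ln k$ below the highest relevant price, and integrating $dp/p$ over the remaining range gives $\ln\ln k$.

This removes the set-dependent thresholds, both multiscale Chernoff lemmas, the four-term decomposition, the XOS concentration theorem and the coupling. Distributions with atoms need no special treatment. Like [5], part (c) uses one property of the water-filling auction of [3]. It is quoted in [5], and we prove it in the appendix.

Section 4, which is not needed for Theorem 1, adds one lemma and reaches the optimal order.

**Theorem 2.** Let $m$ be the least positive integer with $m^m\ge4\ln k$, so that $m=O(\log\log k/\log\log\log k)$.

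- **(a)** For known independent distributions, some deterministic single-price auction has ratio $8m+8$.
- **(b)** Some randomized prior-free clock auction has ratio $32m+20$.

Part (b) reproves the bound of [1] in terms of $k$; we do not recover their finer bound in terms of $d$. Part (a) appears to be new. With the lower bound of [1], it shows that one non-adaptive offer per bidder already achieves the best possible order in $k$.

## 2. Two inequalities

For $x\in\mathbb R_{\ge0}^n$ write $x(S)=\sum_{i\in S}x_i$, and define
$$
f(x)=\max_{S\in\mathcal S}x(S),\qquad
r_x(p)=\max_{S\in\mathcal S}\bigl|\{i\in S:x_i\ge p\}\bigr|,\qquad
\rho(x)=\max_{p>0}\,p\,r_x(p).
$$
Thus $f$ is the optimal welfare and $\rho$ is the best revenue from a common price. Both are monotone in $x$ and at least $\max_i x_i$, and $f$ is subadditive. In particular,
$$f(x)\le f(x\wedge a)+f\bigl((x-a)^+\bigr),$$
where the minimum $x\wedge a$ and the positive part are taken coordinatewise. The next two lemmas bound these two terms. The first is the standard exponential-moment bound for a maximum (compare [2, §2.5]).

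**Lemma 3.** If $X_1,\dots,X_n\in[0,a]$ are independent and $a>0$, then
$$\mathbb E\max_{S\in\mathcal S}\Bigl(X(S)-\tfrac74\,\mathbb E X(S)\Bigr)\le a\ln k .$$

*Proof.* By convexity $e^y\le1+\frac74y$ on $[0,1]$, so $\mathbb E e^{X_i/a}\le e^{\frac74\mathbb E X_i/a}$. By independence, $Z_S=X(S)-\frac74\mathbb EX(S)$ satisfies $\mathbb E e^{Z_S/a}\le1$. Jensen's inequality gives $\mathbb E\max_S Z_S/a\le\ln\mathbb E\sum_S e^{Z_S/a}\le\ln k$. ∎

For independent values let $M=\max_{S\in\mathcal S}\mathbb E v(S)$. The *free auction* offers price $0$ and serves a set attaining $M$. It uses only the means and has expected welfare $M$. Lemma 3 with $X=v\wedge a$ gives
$$\mathbb E f(v\wedge a)\le 2M+a\ln k. \tag{1}$$

**Lemma 4.** For $0<a\le b$,
$$f\bigl((x-a)^+\bigr)\le\int_a^b r_x(p)\,dp+\sum_i(x_i-b)^+. \tag{2}$$
Consequently, if $g>0$, $\rho(x)\le g$ and $a=g/\ln k$, then
$$f\bigl((x-a)^+\bigr)\le\lambda g. \tag{3}$$

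*Proof.* For (2), sum the identity $(x_i-a)^+=\int_a^b\mathbf 1[x_i\ge p]\,dp+(x_i-b)^+$ over $i\in S$. For (3), take $b=g$ and use $r_x(p)\le g/p$ and $x_i\le g$. ∎

## 3. Proof of Theorem 1

We assume $0<\mathrm{OPT}<\infty$. The case $\mathrm{OPT}=0$ is trivial, and if $\mathrm{OPT}=\infty$ then $M=\infty$.

### (a) Known distributions

Let $U(p)$ be the expected welfare from offering $p$ to everyone and serving a largest feasible set of those who accept. Put $a=\mathrm{OPT}/(2\ln k)$ and $b=2\,\mathrm{OPT}$.

Welfare is at least revenue, so $U(p)\ge p\,\mathbb E r_v(p)$. Averaging over $[a,b]$ with weight $dp/p$ gives a price $p^*$ with
$$\int_a^b\mathbb E r_v(p)\,dp\le \ln(b/a)\,U(p^*)=(\lambda+\ln4)\,U(p^*).$$

At price $b$, bidder $i$ is served whenever she alone accepts. By Markov's inequality the others all refuse with probability at least $1/2$, and this event is independent of $v_i$. Hence
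$$\sum_i\mathbb E(v_i-b)^+\le2\,U(b). \tag{4}$$

Combining these bounds with (1) and (2),
$$\mathrm{OPT}\le 2M+\tfrac12\mathrm{OPT}+(\lambda+\ln4)\,U(p^*)+2\,U(b).$$
So the best of the three prices $0,p^*,b$ has ratio $2(\lambda+\ln4+4)\le2\lambda+11$. ∎

### (b) Known means and OPT

Put $g=\mathrm{OPT}/(2\lambda+12)$. If $M\ge g$, run the free auction, and we are done. Otherwise run the following auction, whose expected welfare we call $G$.

> For $j=n,n-1,\dots,1$, offer the price $g/j$ to all active bidders. If some $j$ active bidders form a feasible set, serve a largest feasible active set and stop. If this never happens, serve nobody.

The auction collects revenue at least $g$ whenever $\rho(v)\ge g$. Indeed, if $p\,r_v(p)\ge g$ and $j=r_v(p)$, then $g/j\le p$, so it stops at price $g/j$ or earlier. Let $q=\Pr[\rho(v)\ge g]$. If $q\ge1/2$, then $G\ge g/2$, as required. So assume $q<1/2$.

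Write $v_{-i}$, $v_{\le i}$ and so on for $v$ with the omitted coordinates set to zero. If $v_i\ge g$ and $\rho(v_{-i})<g$, then $i$ is served, because the revenue target is reached and cannot be reached without her. The event $\rho(v_{-i})<g$ is independent of $v_i$ and has probability at least $1/2$. Hence
$$\sum_i\mathbb E(v_i-g)^+\le2G. \tag{5}$$

Let $\tau$ be the first index with $\rho(v_{\le\tau})\ge g$. If there is none, put $\tau=n+1$ and $v_\tau=0$. Then
$$f(v)\le f(v_{<\tau})+v_\tau+f(v_{>\tau}).$$
We bound the three terms in expectation.

- Since $\rho(v_{<\tau})<g$, inequality (3) gives $f(v_{<\tau})\le f(v\wedge a)+\lambda g$ with $a=g/\ln k$. By (1), $\mathbb E f(v_{<\tau})\le2M+(\lambda+1)g$.
- By (5), $\mathbb E v_\tau\le g+2G$.
- The event $\tau=i$ is independent of $v_{>i}$, so $\mathbb E f(v_{>\tau})=\sum_{i\le n}\Pr[\tau=i]\,\mathbb E f(v_{>i})\le q\,\mathrm{OPT}\le\frac12\mathrm{OPT}$.

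Adding them gives
$$(\lambda+6)g=\tfrac12\mathrm{OPT}\le2M+2G+(\lambda+2)g.$$
So $M+G\ge2g$, and $M<g$ implies $G>g$. In every case the expected welfare is at least $g/2=\mathrm{OPT}/(4\lambda+24)$. ∎

### (c) No prior information

Fix $v$. The hedging auction runs each of the following with probability $1/2$.

- **Sampling.** Sample each bidder independently with probability $1/2$, and call the sample $T$. Choose $S^*\in\mathcal S$ maximizing $v(S^*\cap T)$, and serve $S^*\setminus T$. Call the expected welfare $\mathrm{SAMP}$.
- **Water-filling.** This deterministic auction has welfare $\mathrm{WF}\ge\rho(v)/2$ ([3]; see the appendix).

For any $a>0$, let $w=v\wedge a$ and apply Lemma 3 to $X_i=w_i\mathbf 1[i\in T]$. Here
$$X(S)-\tfrac74\mathbb EX(S)=\tfrac18\bigl(w(S\cap T)-7w(S\setminus T)\bigr),$$
so $\mathbb E\,w(S^*\cap T)\le7\,\mathrm{SAMP}+8a\ln k$. The sample contains half the value of an optimal set in expectation, and therefore
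$$\tfrac12\mathrm{OPT}\le\mathbb E\,v(S^*\cap T)\le7\,\mathrm{SAMP}+8a\ln k+f\bigl((v-a)^+\bigr). \tag{6}$$

Take $a=\rho(v)/\ln k$. By (3), the right side is at most
$$7\,\mathrm{SAMP}+(\lambda+8)\rho(v)\le2(\lambda+8)(\mathrm{SAMP}+\mathrm{WF}).$$
The hedging auction has expected welfare $(\mathrm{SAMP}+\mathrm{WF})/2$, so it has ratio $8\lambda+64$. ∎

**Sources.** The treatment of values above $2\,\mathrm{OPT}$ in (4) follows Rubinstein [7], as does [5]. Splitting at a first-passage index, as in (b), is a classical device for sums of independent variables. Up to the constants in its thresholds, the auction in (b) is the revenue-target auction of [5], with the small price steps replaced by the equal cost shares $g/j$ familiar from [6]. The version in [5] also stops once the whole active set is feasible, which can only increase welfare.

## 4. The optimal order: proof of Theorem 2

We keep the treatment of small and very large values, and improve only the middle range. Learning a window of values and choosing a set by scores is the approach of [1], as is combining this with sampling and with an auction for the highest bidder. We claim no priority for that design.

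Fix $b>0$ and put $a=b/m^m$. Let $u_i=\min(v_i,b)$ if $v_i\ge a$, and $u_i=0$ otherwise. In place of (2) we use
$$f\bigl((v-a)^+\bigr)\le f(u)+\sum_i(v_i-b)^+. \tag{7}$$

> **Window auction.** Treat the bidders independently. With probability $1/2$, sample bidder $i$ and give her the score $z_i=u_i$. Otherwise offer her a uniformly random price $p_i\in\{b/m,b/m^2,\dots,b/m^m\}$, and set $z_i=mp_i$ if she accepts and $z_i=0$ if she refuses. Choose $S^*\in\mathcal S$ maximizing $z(S^*)$, breaking ties by a fixed order. Serve the active members of $S^*$.

**Lemma 5.** For every fixed $v$, the expected welfare $W$ of the window auction satisfies $f(u)\le4mW$.

*Proof.* Since $\mathbb E z_i\ge u_i/2$, we have $\mathbb E z(S^*)\ge f(u)/2$. The unsampled bidders contribute $m$ times the revenue to $z(S^*)$, hence at most $mW$ in expectation. The sampled bidders contribute $\frac12\sum_i u_i\pi_i$ in expectation, where $\pi_i=\Pr[i\in S^*\mid i\text{ is sampled}]$.

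If $u_i>0$, one of the $m$ prices satisfies $p\le u_i\le mp$. Bidder $i$ receives this offer with probability $1/(2m)$, independently of the other scores. She then accepts and scores at least $u_i$. Raising her own score never removes her from $S^*$, so she is served with probability at least $\pi_i/(2m)$. Thus $\frac12\sum_i u_i\pi_i\le mW$, and $f(u)/2\le2mW$. ∎

**Proof of Theorem 2(a).** Take $b=2\,\mathrm{OPT}$, so that $a\ln k\le\mathrm{OPT}/2$. By (1), (7), (4) and Lemma 5,
$$\tfrac12\mathrm{OPT}\le2M+4m\,\mathbb E_v W+2\,U(b).$$

It remains to make the window auction deterministic and single-price. Condition on its coins and on the values of the sampled bidders. By independence, the other values keep their prior distribution. Fix an outcome of the conditioning for which the conditional expected welfare is at least $\mathbb E_vW$.

Now build this outcome into the auction. The formerly sampled bidders have constant scores, are offered price $0$, and are always rejected. Every other bidder receives one fixed offer. This is a deterministic single-price auction with expected welfare at least $\mathbb E_vW$. The best of the three auctions has ratio $8m+8$. ∎

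**Proof of Theorem 2(b).** Let $V=\max_i v_i$. The English auction, which raises a lowest active price until one bidder remains, has welfare $V$.

Consider also the following auction, with expected welfare $B$. Sample each bidder independently with probability $1/2$, let $b$ be the largest sampled value, and run the window auction on the remaining bidders. If no positive value is sampled, serve nobody.

Define $a$ and $u$ using $b=V$. With probability $1/2$ a fixed highest bidder is in the initial sample. In that case $b=V$, and each other bidder remains with probability $1/2$. Lemma 5 gives
$$B\ge\frac12\cdot\frac1{4m}\cdot\frac{f(u)-V}{2}.$$
Since $a\ln k\le V/4$ and no value exceeds $V$, inequalities (6) and (7) yield
$$\tfrac12\mathrm{OPT}\le7\,\mathrm{SAMP}+3V+16mB.$$
Running the three auctions with probabilities proportional to $7$, $3$ and $16m$ gives ratio $32m+20$. ∎

## Appendix. The water-filling guarantee of [3]

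All prices start at $0$. While the active set is infeasible, the auction chooses a feasible active set $C$ of largest total price, and raises by $\varepsilon$ the prices of the lowest-priced active bidders outside $C$. Once the active set is feasible it is served, and in this final state we let $C$ be the active set.

**Lemma 6** ([3]). The welfare of this auction is at least $\rho(v)/2$.

*Proof.* Assume $\rho(v)>0$. Choose a feasible set $F$ whose smallest value $p$ satisfies $p|F|=\rho(v)$. Note that $p$ is a multiple of $\varepsilon$. The total price $R$ of $C$ never decreases, since a round does not touch $C$.

Let $L$ be the set of active bidders with price below $p$; it only shrinks. Call a state a *checkpoint* if $L\subseteq C$. The final state is a checkpoint. A round that starts at a non-checkpoint raises only prices below $p$, so it removes no member of $F$. At a checkpoint define
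$$\Phi=\mathrm{price}(C\setminus L)+p\,|F\cap L|.$$

We claim that $\Phi$ never decreases. Let $(C,L)$ and $(C',L')$ be consecutive checkpoints, and let $D=(F\cap L)\setminus L'$. The first round between them does not touch $C$, and the others raise only prices below $p$. So at the second checkpoint, $C\setminus L$ is active at unchanged prices and $D$ is active at price $p$.

The disjoint union $(C\setminus L)\cup D\cup L'$ is therefore active, and it is feasible because it lies in $C$. Its total price is thus at most that of $C'$. Cancelling $L'\subseteq C'$ gives
$$\mathrm{price}(C'\setminus L')\ge\mathrm{price}(C\setminus L)+p|D|,$$
which is the claim.

At the first checkpoint all of $F$ is active, so $p|F\setminus L|\le R$ and $p|F\cap L|\le\Phi$. In the final state, both $R$ and $\Phi$ are at most the welfare. Hence $p|F|\le2\,\mathrm{WF}$. ∎
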